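\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
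\numberwithin{equation}{section}

\begin{document}

\title{On the Chas-Sullivan ring of a compact symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Chas-Sullivan product on the $\ZZ_2$-homology of the free loop space of every compact symmetric space. The product of any two classes carried by Ziller's cycles is an explicit finite sum, indexed by foldings of a geodesic, of restrictions and transfers between cohomology rings of compact homogeneous spaces. In particular, the fundamental classes of Ziller's cycles multiply like the lattice points of a Weyl chamber, and the whole ring is a finite module over their span. On an oriented symmetric space we also attach a non-nilpotent integral class to the second iterate of every closed geodesic, whether or not Ziller's cycles are orientable.
\end{abstract}

\tableofcontents

\section{Introduction}

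Chas and Sullivan \cite{CS} showed that the homology of the free loop space $\Lambda M$ of a closed $n$-manifold carries a product
$$\wedge\colon \HH_i(\Lambda M)\otimes \HH_j(\Lambda M)\to \HH_{i+j-n}(\Lambda M),$$
obtained by intersecting basepoints and concatenating loops. Morse theory builds the same homology out of closed geodesics, so one would like to describe the product in terms of geodesics.

For a compact symmetric space $M=G/K$ the additive structure is known. The critical manifolds $\Sigma_\lambda$ of the energy are indexed by the set $\cF_+$ of lattice points in a closed Weyl chamber. Extending work of Bott and Samelson \cite{BS}, Ziller \cite{Zil} constructed cycles which give a decomposition
$$\HH_*(\Lambda M;\ZZ_2)=\bigoplus_{\lambda\in\cF_+}U_\lambda,\qquad U_\lambda\cong \HH^*(\Sigma_\lambda;\ZZ_2).$$
We write $[a;\lambda]\in U_\lambda$ for the element corresponding to a cohomology class $a$. The element $\Theta_\lambda=[1;\lambda]$ is the fundamental class of Ziller's cycle.

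The product has been computed in rank one, see for instance \cite{CJY,GH,CM}. For Lie groups Hepworth \cite{Hep1} reduced it to the Pontryagin product, whose structure constants were studied by Peterson and by Lam and Shimozono \cite{LS}. For general symmetric spaces, Bae, Chow and Leung \cite{BCL} identified a localization of the $\ZZ_2$-Pontryagin ring of the \emph{based} loop space with a Floer cohomology ring, and proved finite generation of that Pontryagin ring. Wang \cite{Wang} recently gave the additive decomposition over $\ZZ$ for complex Grassmannians.

The closest earlier work is that of Kupper and Stegemeyer \cite{KS}, who treat the iterates of one closed geodesic. They prove that $\Theta_{k\lambda}\wedge\Theta_{l\lambda}=\Theta_{(k+l)\lambda}$ and that multiplication by $\Theta_\lambda$ maps $U_{k\lambda}$ isomorphically to $U_{(k+1)\lambda}$, see \cite[Theorem 5.7]{KS}. They also show that $[a;k\lambda]\wedge[b;l\lambda]\neq0$ if $ab\neq 0$, see \cite[Theorem 5.5]{KS}. This leaves open the products between different rays of the chamber and, even on one ray, the terms of lower energy.

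In this article we compute all products. Let $0=z_0,z_1,\dots,z_l,z_{l+1}=\lambda$ be the endpoints of the segment $[0,\lambda]$ together with its interior conjugate points. Let $W_{z}$ be the finite group generated by the reflections in the singular planes through $z$.

\begin{thm}[Theorem \ref{thm_main}]
Let $M$ be a compact symmetric space and use $\ZZ_2$-coefficients. For $\lambda,\mu\in\cF_+$ with $\lambda\ne0$, and for all $a\in\HH^*(\Sigma_\lambda)$ and $b\in\HH^*(\Sigma_\mu)$, we have
$$[a;\lambda]\wedge[b;\mu]=\sum\Big[\tau_0\Big(a\cdot(\delta_1w_1\tau_1)\cdots(\delta_lw_l\tau_l)\,\delta_{l+1}w_{l+1}\,b\Big);\,p_1\Big].$$
The sum runs over the sequences $p_j=w_j\cdots w_{l+1}(\lambda+\mu)$ with $w_j\in W_{z_j}$, each $p_j$ being taken modulo the stabilizer of $\lambda$ in the Weyl group. The operators $\delta_j$ and $\tau_j$ are the compositions of restrictions and transfers given in Definition \ref{def_operators}.
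\end{thm}

The formula involves the loop space no longer. Its ingredients are the root system, the lattice and the cohomology of finitely many homogeneous spaces of $G$. It has the following consequences, where $d(\lambda)=\deg\Theta_\lambda-n$ and classes are restricted along the natural maps $\Sigma_{\lambda+\mu}\to\Sigma_\lambda$ and $\Sigma_{\lambda+\mu}\to\Sigma_\mu$.

\begin{thm}[Corollaries \ref{cor_leading} and \ref{cor_toric}]
For all $\lambda,\mu\in\cF_+$ we have
$$[a;\lambda]\wedge\Theta_\mu=[a;\lambda+\mu],\qquad [a;\lambda]\wedge[b;\mu]\in[ab;\lambda+\mu]+\bigoplus_{d(\nu)<d(\lambda+\mu)}U_\nu .$$
The classes $\Theta_\lambda$ span a subring isomorphic to the monoid ring $\ZZ_2[\cF_+]$, over which $\HH_*(\Lambda M;\ZZ_2)$ is a finite module. The Krull dimension of the Chas-Sullivan ring is the rank of $M$.
\end{thm}

The argument of \cite{KS} extends to other coefficients when the cycles are orientable, which they often are not. For the existence of non-nilpotent classes we remove this hypothesis.

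\begin{thm}[Theorem \ref{thm_integral}]
If $M$ is oriented, then there are classes $\Xi_\lambda\in\HH_*(\Lambda M;\ZZ)$ for $\lambda\in2\cF_+$ such that $\Xi_\lambda\wedge\Xi_\mu=\Xi_{\lambda+\mu}$, and such that the reduction of $\Xi_\lambda$ modulo $2$ equals $\Theta_\lambda$ up to classes of lower energy.
\end{thm}

We do not determine the entire ring over $\ZZ$ or in odd characteristic, see Remark \ref{rem_limits}.

Several ideas come from Schubert calculus. Our operators are topological versions of divided differences \cite{BGG}, and the product formula is modelled on the Leibniz rule in the nil-Hecke ring of Kostant and Kumar \cite{KK}. Demazure operators for parabolic double cosets and their Leibniz rules are studied algebraically in \cite{EKLP1,EKLP2}. Folded paths are familiar from \cite{GL}. For loop groups, the factorization of Schubert classes appears in \cite{Mag,LS} and a filtration like the one by $d$ appears in \cite{BFN}. In our setting the cohomology of a singular critical manifold need not embed into that of a regular one, so we cannot reduce to the regular case. We use instead a fibrewise form of the classical duality between opposite Schubert varieties, for which see \cite{Bri}.

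The sections are arranged as follows. Section \ref{sec_geod} describes the stabilizers of geodesics, and Section \ref{sec_cycles} introduces the cycles and the operators. The duality is proved in Section \ref{sec_duality}. In Section \ref{sec_crossing} we use it to follow a cycle while the starting point of its paths passes a conjugate point. Section \ref{sec_product} contains the product formula and Section \ref{sec_integral} the integral classes. Coefficients are in $\ZZ_2$ until Section \ref{sec_integral}.

\section{Geodesics and their stabilizers}\label{sec_geod}

In this section we fix notation, with \cite[Chapters V and VII]{Hel} as a general reference.

Let $(G,K)$ be a compact symmetric pair with $G$ connected. Put $M=G/K$ and $o=eK$, and let $\fg=\fk\oplus\fm$ be the Cartan decomposition. We fix an inner product on $\fg$, invariant under $G$ and the involution, which induces the metric of $M$. Let $\fa\subseteq\fm$ be maximal abelian and write $\Exp(x)=\exp(x)o$.

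The set of roots is $\Delta\subseteq\fa^*$, with positive roots $\Delta_+$. We normalize them so that $(\ad x)^2=-\pi^2\alpha(x)^2$ on the root space $\fk_\alpha\oplus\fm_\alpha$, and put $m_\alpha=\dim\fk_\alpha$. The \emph{singular planes} are the affine hyperplanes $\{\alpha=k\}$ with $\alpha\in\Delta$ and $k\in\ZZ$. Let $\cF=\{x\in\fa\mid \Exp(x)=o\}$. For $x\in\cF$ we have $\exp(2x)=e$, so the roots are integral on $\cF$. Let $\cF_+$ be the set of dominant elements of $\cF$, and put
$$d(x)=\sum_{\alpha\in\Delta_+}m_\alpha|\alpha(x)|.$$

For a non-empty set $X\subseteq\fa$, let $\Delta_X$ be the set of roots which are constant on $X$ with integer value. Let $G_X$ be the identity component of the centralizer of the elements $\exp(2x)$, where $x$ runs through the affine span of $X$. Put $K_X=K\cap G_X$. Then $(G_X,K_X)$ is a compact symmetric pair with maximal abelian subspace $\fa$ and roots $\Delta_X$, and it depends only on $\Delta_X$. Let $W_X$ be the group of affine maps generated by the reflections in the singular planes containing $X$. Its linear part is the Weyl group of $(G_X,K_X)$. We write $K_{x,y}$ for $K_{\{x,y\}}$, and so on. Note that $K_x=K$ and $K_{X+x}=K_X$ for $x\in\cF$.

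For $z\in\fa$ we let $K_z$ act isometrically on $\fm$ by
$$k*\xi=z+\Ad_k(\xi-z).$$

\begin{lemma}\label{lem_groups}
\begin{enumerate}
\item The group $K_X$ fixes $\Exp(x)$ for every $x$ in the affine span of $X$. If $K_Y\subseteq K_X$, then $K_X/K_Y$ is connected, with tangent space the sum of the $\fk_\alpha$ for the positive roots $\alpha\in\Delta_X\smallsetminus\Delta_Y$.
\item The pointwise stabilizer of $X\subseteq\fa$ under the action $*$ of $K_z$ is $K_{\{z\}\cup X}$.
\item Every $w\in W_z$ is of the form $x\mapsto \dot w*x$ with $\dot w\in K_z$. We have $\dot w\Exp(x)=\Exp(wx)$, $\dot wK_X\dot w^{-1}=K_{wX}$ and $w\cF=\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
The decomposition $G_X=(K_X)_0\exp(\fa)(K_X)_0$ gives $K_X=(K_X)_0(K\cap\exp\fa)$. The group $K\cap\exp\fa$ lies in every $K_Y$ and fixes $\Exp(\fa)$ pointwise. If $\alpha(x)\in\ZZ$, then $\Ad\exp(-x)$ preserves $\fk_\alpha$. This proves (1).

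Part (2) holds because the centralizer of a torus in the compact connected group $G_z$ is connected.

For (3), choose $\dot w\in K_z$ representing the linear part of $w$. Since $\dot w$ fixes $\Exp(z)$, the vector $q=\Ad_{\dot w}z-z$ lies in $\cF$. The assertions follow from $wx=\Ad_{\dot w}x-q$.
\end{proof}

\begin{lemma}\label{lem_straight}
Let $x_1,\dots,x_m$ be distinct interior points of a segment $[x,x']\subseteq\fa$, in this order, and let $k_i\in K_{z,x_i}$. Then
$$|(k_1\cdots k_m)*x'-x|\le|x'-x|,$$
with equality only if every $k_i$ lies in $K_{z,x,x'}$.
\end{lemma}
\begin{proof}
The broken line with vertices $x,\ x_1,\ k_1*x_2,\ \dots,\ (k_1\cdots k_m)*x'$ has length $|x'-x|$. If equality holds, the line is straight. Since it begins with $[x,x_1]$, it then equals $[x,x']$. So each product $k_1\cdots k_i$ fixes two points of this segment, and hence all of it.
\end{proof}

We put $R_X=\HH^*(G/K_X)$. For $K_Y\subseteq K_X$, pull-back and integration over the fibre give maps
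$$\res\colon R_X\to R_Y,\qquad \tr\colon R_Y\to R_X,\qquad \partial_{K_X}=\res\circ\tr\colon R_Y\to R_Y .$$
We often omit $\res$ from the notation.

For $w\in W_z$, the map $gK_{wX}\mapsto g\dot wK_X$ induces an isomorphism $w\colon R_X\to R_{wX}$. It does not depend on $\dot w$, since the centralizer $K_\fa$ of $\fa$ lies in $K_X$. It is the identity for $w\in W_X$. The stabilizer of a point $p$ in $W_z$ is $W_{z,p}$, so the map $w\colon R_{z,p}\to R_{z,wp}$ depends only on $p$ and $wp$.

\section{Completing manifolds}\label{sec_cycles}

In this section we recall Ziller's cycles, allowing the paths to start at any point of the maximal torus, and we define the operators of the product formula.

A fibre bundle $\rho$ whose fibre is a closed manifold has a Gysin map $\rho^!$ in homology. It sends a cycle given by a map from a closed manifold to the pulled-back bundle. Gysin maps are functorial and commute with push-forward in pull-back squares. We call the latter property \emph{base change}. For closed manifolds we write $\rho_!$ for integration over the fibre in cohomology.

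Suppose that $L,H_1,\dots,H_m$ are groups of the form $K_X$ with $L\subseteq H_i$. The closed connected manifold
\begin{equation}\label{eq_BS}
B=G\times_LH_1\times_L\dots\times_LH_m/L
\end{equation}
is the quotient of $G\times H_1\times\dots\times H_m$ by the action
$$(g,h_1,\dots,h_m)(l_0,\dots,l_m)=(gl_0,\,l_0^{-1}h_1l_1,\,\dots,\,l_{m-1}^{-1}h_ml_m).$$
It has two bundle projections to $G/L$, namely $\pi[g,h]=gL$ and $\pi'[g,h]=gh_1\cdots h_mL$. It is the iterated fibre product of the spaces $G/L\times_{G/H_i}G/L$, so base change gives
\begin{equation}\label{eq_pushpull}
\pi_!\pi'^*=\partial_{H_1}\cdots\partial_{H_m},\qquad \pi'_!\pi^*=\partial_{H_m}\cdots\partial_{H_1}.
\end{equation}
For $c\in\HH^*(G/L)$ we abbreviate $\pi^*c\cap[B]$ to $c[B]$.

For $x\in\fa$, let $P_x$ be the space of $H^1$-paths in $M$ from $\Exp(x)$ to $o$, and put $\cP_x=G\times_{K_x}P_x$. If $x\in\cF$, then $[g,\gamma]\mapsto g\gamma$ identifies $\cP_x$ with $\Lambda M$.

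Let $p\in\cF$. The \emph{break points} $z_1,\dots,z_l$ of $[x,p]$ are the interior points, in order, at which the segment meets a singular plane not containing it. They correspond to the interior conjugate points of the geodesic $\Exp[x,p]$. Let $\Gamma(x,p)$ be the manifold \eqref{eq_BS} with $L=K_{x,p}$ and $H_j=K_{z_j}$.

For $k=(k_1,\dots,k_l)$, let $\gamma_k\in P_x$ be the path obtained from $\Exp[x,p]$ by applying $k_1\cdots k_j$ to the piece between $z_j$ and the next vertex. This defines a map
$$f\colon\Gamma(x,p)\to\cP_x,\qquad f[g,k]=[g,\gamma_k].$$

\begin{definition}
For $c\in R_{x,p}$ we put $[c;p]_x=f_*\big(c[\Gamma(x,p)]\big)\in\HH_*(\cP_x)$. For $x=0$ we omit the index, and we write $\Theta_p=[1;p]$.
\end{definition}

For $w\in W_x$, the map $[g,k]\mapsto[g\dot w,\dot w^{-1}k\dot w]$ is a diffeomorphism $\Gamma(x,wp)\to\Gamma(x,p)$ which commutes with $f$. Together with translation by $q\in\cF$ this gives
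\begin{equation}\label{eq_invariance}
[c;p]_x=[wc;wp]_x,\qquad [c;p]_x=[c;p+q]_{x+q}.
\end{equation}

The group $K_z$ is open in the full stabilizer of $\Exp(z)$ in $K$. Hence $\Gamma(0,\lambda)$ is the connected component of Ziller's completing manifold which contains the critical manifold, and we always use this component.

\begin{theorem}[Ziller \cite{Zil}, see also {\cite[Sections 3--5]{KS}}]\label{thm_ziller}
The energy $E$ on $\Lambda M$ is a Morse-Bott function. Its critical manifolds are the orbits $\Sigma_\lambda\cong G/K_{0,\lambda}$ of the geodesics $\Exp[0,\lambda]$ with $\lambda\in\cF_+$, and
$$\operatorname{ind}\Sigma_\lambda+\dim\Sigma_\lambda=\dim\Gamma(0,\lambda)=n+d(\lambda).$$
The map $c\mapsto[c;\lambda]$ is an isomorphism from $R_{0,\lambda}$ onto a subspace $U_\lambda$, and $\HH_*(\Lambda M)=\bigoplus_{\lambda\in\cF_+}U_\lambda$. The homology of each sublevel set of $E$ is the sum of the $U_\lambda$ for which it contains $\Sigma_\lambda$. In the level homology, $[c;\lambda]$ corresponds to $c\cap[\Sigma_\lambda]$ under the Thom isomorphism.
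\end{theorem}

We also need a local version of these manifolds. Let $z,p\in\fa$ and $0\neq u\in\fa$. Let $y_1,\dots,y_m$ be the interior points, in order, at which the segment from $z+u$ to $p$ meets a singular plane that contains $z$ but not the segment. These planes belong to the roots $\alpha\in\Delta_z$ with $\alpha(u)\alpha(p-z)<0$. Let $S(z,u,p)$ be the manifold \eqref{eq_BS} with
$$L=K_{z,z+u,p},\qquad H_i=K_{z,y_i}.$$

\begin{definition}\label{def_operators}
With these groups we define
\begin{align*}
\delta^u_{z,p}&=\partial_{H_1}\cdots\partial_{H_m}\circ\res\colon R_{z,p}\to R_{z,z+u,p},\\
\tau^u_{z,p}&=\tr\circ\,\partial_{H_m}\cdots\partial_{H_1}\colon R_{z,z+u,p}\to R_{z,p}.
\end{align*}
\end{definition}

By \eqref{eq_pushpull}, these are the two pull-push maps of the correspondence $S(z,u,p)$ between $G/L$ and $G/K_{z,p}$.

\section{Opposite completing manifolds in flag manifolds}\label{sec_duality}

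In this section we show that the manifolds $S(z,u,p)$ and $S(z,-u,p)$ provide dual decompositions of the homology of a flag bundle.

Fix $z,u,p$, and put
$$K'=K_{z,z+u},\qquad O=K_z*p,\qquad F=G\times_{K'}O.$$
Let $I$ be a set of representatives of the $W_{z,z+u}$-orbits in $W_zp$. For $v\in I$, both manifolds $S_v^\pm=S(z,\pm u,v)$ fibre by $\pi$ over $B_v=G/K_{z,z+u,v}$. They map to $F$ by
$$j^\pm_v[g,h]=[g,(h_1\cdots h_m)*v].$$

\begin{prop}\label{prop_duality}
For every $\varphi\in\HH^*(F)$ we have
$$\varphi\cap[F]=\sum_{v\in I}(j_v^+)_*\big(c_v[S_v^+]\big),\qquad\text{where } c_v=\pi_!(j_v^-)^*\varphi .$$
\end{prop}
\begin{proof}
We take $z$ as the origin of $\fm$, so that $*$ becomes the adjoint action. The main point is the following formula for intersection numbers in $F$, where $v,v'\in I$:
\begin{equation}\label{eq_orth}
(j^+_v)_*(c[S^+_v])\bullet(j^-_{v'})_*(c'[S^-_{v'}])=
\begin{cases}\langle cc',[B_v]\rangle,&v=v',\\0,&v\ne v'.\end{cases}
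\end{equation}

\emph{Step 1: a non-compact group action.}
Let $\cG=K_z\exp\big(i(\fm\cap\fg_z)\big)$ be the real reductive group dual to $G_z$. For $x\in\fa$, let $Q_x\subseteq \cG$ be the parabolic subgroup whose Lie algebra is the sum of the non-negative eigenspaces of $\ad(ix)$. We use the standard facts on these groups from \cite[Chapter VII]{Kn}. In particular $\cG=K_zQ_x$, and $K_z\cap Q_x$ is the stabilizer of $x$. Thus $O=\cG/Q_v$, and the resulting action of $\cG$ on $O$ does not depend on $v\in I$.

Write $S^+_v=G\times_{K'}Y$, where $Y=K'\times_LH_1\times_L\dots\times_LH_m/L$. The points $y_i$ cut $[u,v]$ into $m+1$ pieces, in which we choose interior points $e_0,\dots,e_m$. Then $K_z\cap Q_{e_i}=L$, and $Q_{e_i}$ lies in the parabolic subgroups of both endpoints of its piece. Comparing the fibres of the two iterated bundles, we get
$$Y=Q_u\times_{Q_{e_0}}Q_{y_1}\times_{Q_{e_1}}\dots\times_{Q_{e_{m-1}}}Q_{y_m}/Q_{e_m}.$$
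So $Q_u$ acts on $Y$, and the map $Y\to O$ is equivariant.

The orbit $Y^\circ$ of $[e,\dots,e]$ is open and dense. To see this, let $N_i$ be the unipotent group of the roots with $\alpha(y_i)=0<\alpha(u)$. Then $N_iQ_{e_i}/Q_{e_i}$ is the open dense Bruhat cell of $Q_{y_i}/Q_{e_i}$, and $N_i\subseteq Q_{e_j}$ for $j<i$. For $q\in Q_u$ and $n_i\in N_i$ it follows that
$$qn_1\cdots n_m\cdot[e,\dots,e]=[q,n_1,\dots,n_m],$$
and these points form an open dense set.

In the same way $S^-_{v'}=G\times_{K'}Y'$, where $Q_{-u}$ acts on $Y'$ with an open dense orbit $Y'^\circ$.

\emph{Step 2: the fibre product.}
The Lie algebras of $Q_u$ and $Q_{-u}$ span that of $\cG$. Hence the maps $Y\to O$ and $Y'\to O$ are transverse, and $Z=Y\times_OY'$ is a closed manifold. The left side of \eqref{eq_orth} is the value of $\psi^*(c\times c')$ on $[G\times_{K'}Z]$, where
$$\psi\colon G\times_{K'}Z\to B_v\times B_{v'}$$
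is given by the two projections $\pi$.

For the same reason, every tangent vector of $Y$ at a point coming from $Z$ lifts to $Z$ after subtracting a vector tangent to the $Q_u$-orbit. So the map $Q_u\times Z\to Y$, $(q,(\eta,\eta'))\mapsto q\eta$, is a submersion. Therefore the points of $Z$ lying over $Y^\circ$ form an open dense set. The same holds for $Y'^\circ$, so $Z^\circ=Y^\circ\times_OY'^\circ$ is dense in $Z$.

\emph{Step 3: the case $v=v'$.}
Let $\xi\in O$ be the image of a point of $Z$. By Lemma \ref{lem_straight} we have $|\xi-u|\le|v-u|$ and $|\xi+u|\le|v+u|$. Since $|\xi|=|v|$, the parallelogram law forces equality in both. By the same lemma, the point lies in the section $K'/L$ of $Y$ and in that of $Y'$. Hence $G\times_{K'}Z=B_v$ and $\psi$ is the diagonal, as required.

\emph{Step 4: the case $v\ne v'$.}
The orbits $K'v$ and $K'v'$ are distinct, because elements of $\fa$ conjugate under $K'$ are conjugate under its Weyl group.

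The one-parameter group $a_t=\exp(itu)$ lies in $Q_u\cap Q_{-u}$ and commutes with $K'$. It therefore defines a flow on $G\times_{K'}Z$. It acts trivially on $Q_u/Q_{e_0}=K'/L$, and likewise for $-u$, so $\psi$ is constant along the flow.

We have $Q_uv=N_uK'v$, where $N_u$ is the unipotent radical of $Q_u$. So as $t\to-\infty$ the flow carries each point of $Q_uv$ to a point of $K'v$. As $t\to+\infty$ it carries each point of $Q_{-u}v'$ to a point of $K'v'$. The image of $Z^\circ$ lies in $Q_uv\cap Q_{-u}v'$, and consequently the flow has no fixed point in $Z^\circ$.

It follows that the differential of $\psi$ has a kernel on a dense set, hence everywhere. As $\psi$ is real analytic, its image is a compact subanalytic set of dimension less than $\dim(G\times_{K'}Z)$. So $\psi$ sends the fundamental class to zero. This proves \eqref{eq_orth}.

\emph{Step 5: the expansion.}
By \eqref{eq_orth} and Poincar\'e duality on the $B_v$, the map
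$$\bigoplus_{v\in I}\HH^*(B_v)\to\HH_*(F),\qquad (c_v)\mapsto\sum_v(j_v^+)_*(c_v[S^+_v]),$$
is injective. The height function $\langle\cdot,u\rangle$ on $O$ is Morse-Bott with critical manifolds $K'v$ for $v\in I$, see \cite[Section 1]{DKV}. It induces a Morse-Bott function on $F$ with critical manifolds $B_v$. The Morse inequalities now show that the map is bijective.

Expand $\varphi\cap[F]$ accordingly and intersect with $(j_v^-)_*(c'[S_v^-])$. This gives
$$\langle c_vc',[B_v]\rangle=\langle \pi_!(j_v^-)^*\varphi\cdot c',[B_v]\rangle$$
for all $c'$, which identifies $c_v$.
\end{proof}

\section{Passing a conjugate point}\label{sec_crossing}

In this section we compare the classes $[c;p]_z$ with the classes $[c;p]_y$ for a nearby point $y$.

Fix $z\in\fa$, $0\ne u\in\fa$ and $p\in\cF$. Let $y=z+\varepsilon u$, where $\varepsilon>0$ is sufficiently small in terms of these data. Every singular plane through $y$ then contains $z$. So $K_y=K_{z,z+u}$ and $K_{y,p}=K_{z,z+u,p}$, and we denote the latter group by $L$. There are maps
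$$\cP_y\xleftarrow{\ \iota\ }G\times_{K_y}P_z\xrightarrow{\ \rho\ }\cP_z .$$
Here $\iota$ prefixes a path with $\Exp[y,z]$ and is a homotopy equivalence, while $\rho$ is a bundle with fibre $K_z/K_y$.

Let $z_1,\dots,z_l$ be the break points of $[z,p]$ and put $H=K_{z,p}$. Consider the connected manifold
\begin{align*}
\Gamma'&=S(z,u,p)\times_{G/H}\Gamma(z,p)\\
&=G\times_LH_1\times_L\dots\times_LH_m\times_LK_{z_1}\times_H\dots\times_HK_{z_l}/H .
\end{align*}
It has the projection $\pi[g,h,k]=gL$ and the map
$$f'\colon\Gamma'\to G\times_{K_y}P_z,\qquad f'[g,h,k]=[g,h_1\cdots h_m\gamma_k].$$

\begin{lemma}\label{lem_perturb}
For $c\in R_{y,p}$ we have $[c;p]_y=\iota_*f'_*(c[\Gamma'])$.
\end{lemma}
\begin{proof}
The singular planes which strictly separate $y$ from $p$ are of two kinds.

The planes of the first kind pass through $z$ and satisfy $\alpha(u)\alpha(p-z)<0$. They produce break points $x_1,\dots,x_m$ of $[y,p]$ near $z$. Each $x_i-z$ is a positive multiple of $y_i-z$, so $K_{x_i}=H_i$.

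The planes of the second kind strictly separate $z$ from $p$. They produce a cluster of break points near each $z_j$. A point $x$ of this cluster satisfies $K_x=K_{z_j,x}\subseteq K_{z_j}$.

Multiplying the coordinates within each cluster defines a map $\kappa\colon\Gamma(y,p)\to\Gamma'$ over $G/L$. We first compare the maps to $\cP_y$. Slide each $x_i$ linearly to $z$, and each point of the $j$-th cluster linearly to $z_j$. The moving polygon stays in the affine span of $z,y,p$, whose image in $M$ is fixed by $L$. The image of the track of each vertex $x$ is fixed by $K_x$. So the formula for $f$ makes sense throughout, and after a reparametrization it gives a homotopy $f\simeq\iota f'\kappa$.

It remains to show that $\kappa$ has degree one modulo $2$. Both
$$\bigoplus_{x\text{ in the $j$-th cluster}}\fk_x/\mathfrak l\qquad\text{and}\qquad\fk_{z_j}/\mathfrak h$$
are the sum of the $\fk_\alpha$ over the positive roots $\alpha\in\Delta_{z_j}$ with $\alpha(p-z)\ne0$. Hence the differential of $\kappa$ at $[e,\dots,e]$ is an isomorphism.

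Now suppose that $\kappa$ sends some point to $[e,\dots,e]$. Changing its representative, we may successively assume that $g=h_1=\dots=h_m=e$. The product of the coordinates of the first cluster then lies in $H=K_{z_1,p}$, so it fixes $p$ under the action $*$ of $K_{z_1}$. By Lemma \ref{lem_straight}, applied to $[y,p]$, all these coordinates lie in $K_{z_1,y,p}=L$. We may thus take them to be $e$, and we treat the following clusters in the same way. So $[e,\dots,e]$ is a regular value with exactly one preimage.
\end{proof}

\begin{prop}\label{prop_crossing}
\begin{enumerate}
\item For $c\in R_{y,p}$ we have
$$\rho_*\iota_*^{-1}[c;p]_y=[\tau^u_{z,p}\,c\,;p]_z .$$
\item For $c\in R_{z,p}$ we have
$$\iota_*\rho^![c;p]_z=\sum_{wp}\,[\delta^{-u}_{z,wp}(wc)\,;wp]_y ,$$
where $wp$ runs through any set of representatives of the $W_y$-orbits in $W_zp$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The map $\rho f'$ is the projection $\Gamma'\to\Gamma(z,p)$ followed by $f$. This projection is the pull-back of the bundle $S(z,u,p)\to G/H$. By base change and \eqref{eq_pushpull}, it sends $c[\Gamma']$ to $(\tau^u_{z,p}c)[\Gamma(z,p)]$. Now apply Lemma \ref{lem_perturb}.

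(2) We use the notation of Section \ref{sec_duality}, with $K'=K_y$. The manifold $\Gamma(z,p)$ fibres over $G/H=G\times_{K_z}O$. Pull this bundle and the map $f$ back along $G/K_y\to G/K_z$. We obtain a bundle $\beta\colon\widehat\Gamma\to F$ and a map $\hat f\colon\widehat\Gamma\to G\times_{K_y}P_z$. Put
$$\Phi=\iota_*\hat f_*\beta^!\colon\HH_*(F)\to\HH_*(\cP_y).$$
If $q\colon F\to G/H$ denotes the projection, then base change gives
$$\iota_*\rho^![c;p]_z=\Phi(q^*c\cap[F]).$$

Let $v=wp$. The diffeomorphism $\Gamma(z,v)\cong\Gamma(z,p)$ used for \eqref{eq_invariance} is compatible with $f$ and with the projections to $G\times_{K_z}O$. So the pull-back of $\widehat\Gamma$ along $j^+_v$ is the manifold $\Gamma'$ belonging to $v$, and on it $\hat f$ becomes $f'$. By Lemma \ref{lem_perturb},
$$\Phi\big((j^+_v)_*(c'[S^+_v])\big)=[c';v]_y\qquad\text{for all }c'\in R_{y,v}.$$
Moreover $qj^-_v[g,h]=gh_1\cdots h_m\dot wH$, so \eqref{eq_pushpull} gives
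$$\pi_!(j^-_v)^*q^*c=\delta^{-u}_{z,v}(wc).$$
The claim follows by applying $\Phi$ to the formula of Proposition \ref{prop_duality} with $\varphi=q^*c$.
\end{proof}

\section{The Chas-Sullivan product}\label{sec_product}

In this section we prove the product formula and derive its consequences.

Multiplication by constant loops is the cap product, so $[a;0]\wedge[b;\mu]=[ab;\mu]$. Now let $\lambda,\mu\in\cF_+$ with $\lambda\ne0$. Let $z_1,\dots,z_l$ be the break points of $[0,\lambda]$, and put $z_0=0$ and $z_{l+1}=\lambda$.

A \emph{folding sequence} is constructed downwards from $p_{l+2}=\lambda+\mu$. For $j=l+1,\dots,1$, fix representatives of the $W_{0,\lambda}$-orbits in $W_{z_j}p_{j+1}$, and let
$$p_j=w_jp_{j+1},\qquad w_j\in W_{z_j},$$
be one of them. Geometrically, the part beyond $z_j$ of the polygon with vertices $0,\lambda,\lambda+\mu$ is folded by $w_j$, and $p_j$ is its new endpoint. There are finitely many folding sequences.

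Since $K_{z_j,z_j+\lambda,p}=K_{0,\lambda,p}$, each folding sequence gives maps
$$R_{0,\lambda,p_{j+1}}\xrightarrow{\ \tau_j\ }R_{z_j,p_{j+1}}\xrightarrow{\ w_j\ }R_{z_j,p_j}\xrightarrow{\ \delta_j\ }R_{0,\lambda,p_j},$$
where
$$\tau_j=\tau^\lambda_{z_j,p_{j+1}}\quad(0\le j\le l),\qquad \delta_j=\delta^\lambda_{z_j,p_j}\quad(1\le j\le l+1).$$
Note also that $R_{0,\mu}=R_{z_{l+1},p_{l+2}}$.

\begin{theorem}\label{thm_main}
Let $M$ be a compact symmetric space. For all $a\in R_{0,\lambda}$ and $b\in R_{0,\mu}$ we have
$$[a;\lambda]\wedge[b;\mu]=\sum\Big[\tau_0\Big(a\cdot(\delta_1w_1\tau_1)\cdots(\delta_lw_l\tau_l)\,\delta_{l+1}w_{l+1}\,b\Big);\,p_1\Big],$$
where the sum runs over all folding sequences.
\end{theorem}

By \eqref{eq_invariance}, each summand lies in $U_\nu$, where $\nu$ is the dominant conjugate of $p_1$. So the theorem is the full multiplication table for Ziller's decomposition.

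\begin{proof}
Put $J=K_{0,\lambda}$. This group fixes $\Exp[0,\lambda]$ pointwise. Prefixing segments therefore gives homotopy equivalences over $G/J$ between the spaces $G\times_JP_x$ with $x\in[0,\lambda]$. We use them to identify the homology groups of these spaces with one group $\mathcal N$. Let $\rho_j\colon G\times_JP_{z_j}\to\cP_{z_j}$ be the projection. Recall that $\cP_{z_0}=\cP_{z_{l+1}}=\Lambda M$.

We first show that for every $X\in\HH_*(\Lambda M)$
\begin{equation}\label{eq_factor}
[a;\lambda]\wedge X=(\rho_0)_*\Big(a\cap\rho_1^!(\rho_1)_*\cdots\rho_l^!(\rho_l)_*\,\rho_{l+1}^!X\Big).
\end{equation}
Evaluation at the basepoint makes $\Gamma(0,\lambda)$ a bundle over $M$, so it is transverse to every cycle. Thus the left side is obtained by lifting $X$ with the Gysin map to
$$\Gamma(0,\lambda)\times_M\Lambda M=G\times_JK_{z_1}\times_J\dots\times_JK_{z_l}\times_JP_\lambda,$$
capping with $a$ and concatenating. In these coordinates the projection to $\Lambda M$ sends $[g,k,\gamma]$ to $gk_1\cdots k_l\gamma$. Writing $\sigma_j=\Exp[z_j,z_{j+1}]$ and $\star$ for concatenation, the concatenated loop is
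$$g\big(\sigma_0\star k_1(\sigma_1\star\dots\star k_l(\sigma_l\star\gamma)\cdots)\big).$$

On the other hand, by base change, $\rho_j^!(\rho_j)_*$ is given by the correspondence $G\times_JK_{z_j}\times_JP_{z_j}$. One lifts along $[g,k,\gamma]\mapsto[gk,\gamma]$ and pushes forward along $[g,k,\gamma]\mapsto[g,k\gamma]$. Composing these correspondences, with the prefixing of the $\sigma_j$ in between, yields exactly the space and the two maps above. This proves \eqref{eq_factor}.

If $y$ lies strictly between $z_j$ and $z_{j+1}$, then $K_y=J$. So $[c;p]_y\in\mathcal N$ is defined for $p\in\cF$ and $c\in R_{0,\lambda,p}$. Apply Proposition \ref{prop_crossing}(1) with $y$ in the role of $z$ and with $u=\pm\lambda$. In this case $\rho$ and $\tau$ are identities. Hence $[c;p]_y$ is locally constant in $y$, and so it is constant between $z_j$ and $z_{j+1}$. We denote it by $[c;p]^{(j)}$.

Proposition \ref{prop_crossing} at $z_j$, with $u=\lambda$ in (1) and $u=-\lambda$ in (2), now reads
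$$(\rho_j)_*[c;p]^{(j)}=[\tau^\lambda_{z_j,p}c;p]_{z_j},\qquad
\rho_j^![c;p]_{z_j}=\sum_{wp}[\delta^\lambda_{z_j,wp}(wc);wp]^{(j-1)}.$$
The sum runs over representatives of the $W_{0,\lambda}$-orbits in $W_{z_j}p$. Moreover, $a\cap[c;p]^{(0)}=[ac;p]^{(0)}$. Inserting $X=[b;\mu]=[b;\lambda+\mu]_\lambda$ into \eqref{eq_factor} and using these rules gives the formula.
\end{proof}

A root which vanishes on a sum of dominant vectors vanishes on each of them. So for $\lambda,\mu\in\cF_+$ we have $K_{0,\lambda+\mu}=K_{0,\lambda}\cap K_{0,\mu}$, and classes on $\Sigma_\lambda$ and $\Sigma_\mu$ restrict to $\Sigma_{\lambda+\mu}$.

\begin{cor}\label{cor_leading}
Let $\lambda,\mu\in\cF_+$, $a\in R_{0,\lambda}$ and $b\in R_{0,\mu}$.
\begin{enumerate}
\item The class $[a;\lambda]\wedge[b;\mu]-[ab;\lambda+\mu]$ lies in the sum of the $U_\nu$ with $d(\nu)<d(\lambda+\mu)$.
\item We have $[a;\lambda]\wedge\Theta_\mu=[a;\lambda+\mu]$.
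\end{enumerate}
\end{cor}
\begin{proof}
We may assume $\lambda\ne0$. We choose $\lambda+\mu$ as the representative of its $W_{0,\lambda}$-orbit.

Consider first the constant sequence $p_j=\lambda+\mu$. The vectors $\lambda$ and $\lambda+\mu-z_j$ are dominant, so no factor $\partial_{H_i}$ occurs. For $j\le l$ we have $K_{z_j,\lambda+\mu}=K_{0,\lambda,\mu}$. Thus $\delta_{l+1}$ is the restriction and all other operators are identities. The contribution of this sequence is $[ab;\lambda+\mu]$.

For any other sequence, let $j$ be maximal with $p_j\ne\lambda+\mu$. We claim that
\begin{equation}\label{eq_root}
\alpha(\lambda)\,\alpha(p_j-z_j)<0\qquad\text{for some }\alpha\in\Delta_{z_j}.
\end{equation}
The group $W_{0,\lambda}$ permutes the roots of $\Delta_{z_j}$ that are positive on $\lambda$. So if \eqref{eq_root} failed, an element of $W_{0,\lambda}$ would make $p_j-z_j$ dominant for $\Delta_{z_j}\cap\Delta_+$. But $\lambda+\mu-z_j$ is the only such vector in its orbit under the Weyl group of $\Delta_{z_j}$. This contradicts the choice of representatives.

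The function $d$ is a Weyl-invariant seminorm. For $1\le i\le l+1$ it follows that
$$d(p_i-z_{i-1})\le d(p_i-z_i)+d(z_i-z_{i-1})=d(p_{i+1}-z_i)+d(z_i-z_{i-1}).$$
By \eqref{eq_root} the inequality is strict for $i=j$. Summing over $i$ gives $d(p_1)<d(\mu)+d(\lambda)=d(\lambda+\mu)$, which proves (1).

If $b=1$, then $\delta_j$ is applied to the class $1$. By \eqref{eq_root} it contains a transfer along a fibre of positive dimension, so $\delta_j(1)=0$. This proves (2).
\end{proof}

\begin{cor}\label{cor_toric}
\begin{enumerate}
\item The classes $\Theta_\lambda$ with $\lambda\in\cF_+$ span a subring isomorphic to $\ZZ_2[\cF_+]$.
\item If $\mu\in\cF_+$ lies in the smallest closed face of the chamber containing $\lambda\in\cF_+$, then $\wedge\,\Theta_\mu\colon U_\lambda\to U_{\lambda+\mu}$ is an isomorphism.
\item The ring $\HH_*(\Lambda M)$ is a finite $\ZZ_2[\cF_+]$-module. Hence it is finitely generated, and its Krull dimension is the rank of $M$.
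\end{enumerate}
\end{cor}
\begin{proof}
Parts (1) and (2) follow from Corollary \ref{cor_leading}(2) and Theorem \ref{thm_ziller}, since in (2) we have $K_{0,\lambda+\mu}=K_{0,\lambda}$.

Let $C$ be a closed face of the chamber. By Gordan's lemma the monoid $\cF\cap C$ is finitely generated. The lattice points in the relative interior of $C$ form an ideal of this monoid, which is therefore generated by finitely many points $\lambda_i$. By (2), the finite-dimensional spaces $U_{\lambda_i}$ generate $U_\lambda$ for every lattice point $\lambda$ in the relative interior of $C$. There are finitely many faces, so the module is finite. Finally, the Chas-Sullivan ring is commutative, and $\ZZ_2[\cF_+]$ has dimension $\dim\fa$.
\end{proof}

Taking $\lambda$ and $\mu$ on one ray recovers the statements of \cite{KS} quoted in the introduction. The infinitely many non-nilpotent classes found there are monomials in finitely many of them.

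\begin{remark}
The terms of lower energy do occur, as two examples show.
\begin{enumerate}
\item For $M=\mathbb S^n$ with $n\ge2$ we have $\fa=\RR$ and $\cF=2\ZZ$, and the singular planes are the integers. For $\lambda\ne0$ the manifold $\Sigma_\lambda$ is the unit tangent bundle. Let $\partial=\res\circ\tr$ for its projection to $M$.

For $\lambda=\mu=2$ the folding sequences $(p_1,p_2)$ are $(4,4)$, $(-2,4)$, $(2,0)$ and $(0,0)$. The last two contribute nothing because $\partial\partial=0$. Hence
$$[a;2]\wedge[b;2]=[ab;4]+[\partial a\,\partial b;2].$$
Let $x$ be the class with $\partial x=1$. For $n\geq3$ we have $x^2=0$, and we get $[x;2]\wedge[x;2]=\Theta_2$. This agrees with the known polynomial generator of degree $2n-1$, see \cite{CJY}.

\item For the Lagrangian Grassmannian $U(r)/O(r)$ with $r\ge2$ we have $\cF=\ZZ^r$, with standard basis $\epsilon_i$ and roots $x_i-x_j$. The segment $[0,\epsilon_1]$ has no break points, and for $\lambda=\mu=\epsilon_1$ there are two folding sequences. They give
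$$[a;\epsilon_1]\wedge[b;\epsilon_1]=[ab;2\epsilon_1]+[Da\,Db;\epsilon_1+\epsilon_2].$$
Here $D$ is the restriction from $O(1)\times O(r-1)$ to $O(1)\times O(1)\times O(r-2)$, followed by the transfer to $O(2)\times O(r-2)$. So in higher rank a product of classes on one ray can have a component on a different ray.
\end{enumerate}
\end{remark}

\section{Non-nilpotent classes with integer coefficients}\label{sec_integral}

In this section $M$ is oriented. We replace Ziller's cycles by complex Schubert varieties in $\Omega G$, which are always oriented. This is suggested by the passage from complex to real Schubert varieties in Nadler's work \cite{Nad}, and it uses the action of $\Omega G$ on $\Lambda M$ considered by Hepworth \cite{Hep2}.

Let
$$\cF_+^G=\{\lambda\in\cF_+\mid\exp\lambda=e\}.$$
This monoid contains $2\cF_+$. Choose a maximal torus of $G$ whose Lie algebra contains $\fa$, and a closed Weyl chamber of $G$ containing $\cF_+$. For $\lambda\in\cF^G_+$, let $C_\lambda\subseteq\Omega G$ be the conjugacy class of the loop $t\mapsto\exp(t\lambda)$. Let $X_\lambda\subseteq\Omega G$ be the closure of its unstable manifold for the energy. We use the following known facts.
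\begin{enumerate}
\item[(a)] The space $X_\lambda$ is a conjugation-invariant irreducible complex projective variety. Its real dimension is the sum of the numbers $m_\alpha\alpha(\lambda)$ over $\Delta_+$, that is $d(\lambda)$. The energy on $X_\lambda$ attains its maximum $\frac12|\lambda|^2$ exactly on $C_\lambda$. This set lies in the smooth part, and the maximum is non-degenerate in the normal directions. See \cite[Chapter 8]{PS}.
\item[(b)] In the Pontryagin ring $\HH_*(\Omega G;\ZZ)$ we have $[X_\lambda][X_\mu]=[X_{\lambda+\mu}]$. Indeed, pointwise multiplication $X_\lambda\times X_\mu\to X_{\lambda+\mu}$ is identified with the convolution morphism, which is birational. See \cite[Section 4]{MV} and also \cite{Mag}.
\end{enumerate}
Define
$$\phi\colon M\times X_\lambda\to\Lambda M,\qquad\phi(m,g)(t)=g(t)m,$$
and put $\Xi_\lambda=\phi_*([M]\times[X_\lambda])\in\HH_{n+d(\lambda)}(\Lambda M;\ZZ)$.

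\begin{theorem}\label{thm_integral}
For $\lambda,\mu\in\cF^G_+$ we have $\Xi_\lambda\wedge\Xi_\mu=\Xi_{\lambda+\mu}$. The reduction of $\Xi_\lambda$ modulo $2$ lies in
$$\Theta_\lambda+\bigoplus_{|\nu|<|\lambda|}U_\nu .$$
In particular $\Xi_\lambda$ is not nilpotent, and the critical level of its $k$-th power is the energy of the $k$-th iterate of $\Exp[0,\lambda]$.
\end{theorem}
\begin{proof}
Evaluation at the basepoint is the projection $M\times X_\lambda\to M$. So $\Xi_\lambda\wedge\Xi_\mu$ is represented by $M\times X_\lambda\times X_\mu$, with the two loops in $G$ concatenated. No sign occurs, as the varieties have even dimension. The first claim now follows from (b).

The map $\phi$ is equivariant when $G$ acts on $X_\lambda$ by conjugation. We may therefore study $E\circ\phi$ over the point $o$, where
\begin{equation}\label{eq_energy}
E(\phi(o,g))=E(g)-\tfrac12\int_0^1|\mathrm{pr}_\fk(g^{-1}\dot g)|^2\,dt .
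\end{equation}
By (a) this is at most $\frac12|\lambda|^2$. Equality holds exactly when $g(t)=\exp(t\xi)$ with $\xi\in\Ad(G)\lambda\cap\fm$. Such a $\xi$ is $K$-conjugate to a dominant vector of $\fa$, which must be $\lambda$ by the choice of the chamber of $G$. So the set $T$ on which $E\circ\phi$ is maximal is the orbit of $(o,\exp(t\lambda))$, and $\phi$ maps it diffeomorphically onto $\Sigma_\lambda$.

This maximum is non-degenerate in the normal directions. Both terms on the right of \eqref{eq_energy} have non-positive Hessian at $\exp(t\lambda)$. By (a), a null vector is tangent to $C_\lambda$, so it is given by $[\eta,\lambda]$ with $\eta\in\fg$. The second term forces $\mathrm{pr}_\fk[\eta,\lambda]=0$. Then $[\eta,\lambda]=[\mathrm{pr}_\fk\eta,\lambda]$, and the vector is tangent to $T$.

By Theorem \ref{thm_ziller}, the codimension of $T$ is $n+d(\lambda)-\dim\Sigma_\lambda=\operatorname{ind}\Sigma_\lambda$. Hence $d\phi$ maps the normal spaces of $T$ isomorphically onto maximal negative definite subspaces for the Hessian of $E$. In a Morse-Bott chart, the projection of $\phi$ to the negative bundle of $\Sigma_\lambda$ is therefore a diffeomorphism near $T$. So, modulo $2$, the class $\Xi_\lambda$ has the same image in the level homology as $\Theta_\lambda$. Theorem \ref{thm_ziller} gives the second claim, and applying it to $k\lambda$ gives the last one.
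\end{proof}

\begin{remark}\label{rem_limits}
The classes $\Xi_\lambda$ can become nilpotent over $\QQ$. Take $M=Sp(2)/U(2)$ and the element $\lambda$ with $d(\lambda)=8$, which is the coroot of the highest root of $Sp(2)$. In $\HH_*(\Omega Sp(2);\QQ)=\QQ[x_2,x_6]$ the class $[X_\lambda]$ is divisible by $x_2$, and $x_2$ comes from $\Omega U(2)$. So $\Xi_\lambda$ lies in the kernel of the intersection map to $\HH_*(\Omega M;\QQ)$. For simply connected $M$ this kernel is a nilpotent ideal \cite{FTV}. Thus the high powers of $\Xi_\lambda$ are non-zero torsion classes.

A multiplication table over $\ZZ$ is not obtained here. When the manifolds \eqref{eq_BS} are orientable we expect Theorem \ref{thm_main} to hold with signs, which we have not determined. Otherwise Ziller's cycles do not provide a decomposition in which to state it.
\end{remark}

\end{document}
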